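\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\def\inv{^{-1}}
\def\eps{\varepsilon}
\def\Z{\mathbf Z}
\def\Ft{\mathbf F_2}
\def\p{\mathfrak p}
\def\d{\mathrm d}
\def\Ab{\overline A}
\def\cZ{\mathcal Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the commutator and palindromic widths of a solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Suppose that a group $H$ is generated by a set $S=S\inv$. The {\it width} of $H$ relative to $S$ is the least $n$ such that every element of $H$ is a product of at most $n$ elements of $S$; it is infinite if there is no such $n$. The {\it commutator width} of a group $G$ is the width of $G'$ relative to the set of commutators. The {\it palindromic width} of $G$ is its width relative to the palindromic words in given generators. If $G$ is relatively free, its {\it primitive width} is its width relative to the elements that belong to a basis.

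Bardakov, Shpilrain and Tolstykh \cite{BST} proved that non-abelian free groups of finite rank have infinite palindromic and primitive widths, and asked what happens to the primitive width in other varieties. For solvable groups, questions of this kind lead to an old problem of Kargapolov \cite[Problem 4.34(b)]{Kour}: does every finitely generated solvable group have finite commutator width?

In 1969 Rhemtulla \cite{Rh} proved that the answer is positive in derived length at most three. Bardakov and Gongopadhyay \cite{BG} adapted his method to show that these groups also have finite palindromic width; see also Riley and Sale \cite{RS}. Both questions have remained open from derived length four on (see \cite{BG,BGSVW}). The reason is that Rhemtulla's argument needs the relevant terms of the derived series to be finitely generated as normal subgroups, and $G''$ need not be. For finite solvable groups, Segal \cite{Se} bounded the commutator width in terms of the number of generators alone. His proof is an induction on the order and does not extend to infinite groups. Nor can one expect all words to behave well: Roman'kov \cite{Ro} found a finitely generated group of derived length three with a verbal subgroup of infinite width.

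In this paper we settle both questions in derived length four. We prove that {\it the commutator width and the palindromic width of a $k$-generator solvable group of derived length at most four are bounded in terms of $k$}. The same result bounds the primitive width of relatively free groups of this derived length, and shows that every power word has finite width in the groups in question. The problem in derived length five and more is not solved here.

In Section 1 we prove the main result, Theorem \ref{Main}. Everything reduces to the third derived subgroup, which may be assumed to be central of exponent two. A product of $k$ commutators then defines a quadratic map, and we solve the resulting equation by successive approximation. The use of successive approximation and of quadratic maps in characteristic two goes back to Segal's work on finite groups \cite{Se}. In an infinite group the process does not terminate. We arrange it so that the errors are multiples of higher and higher powers of one fixed finitely generated ideal.

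In Section 2 we show that errors of this form can be absorbed. The relation module of a free metabelian group is not finitely generated. Nevertheless, modulo 2 and away from the trivial character of the derived subgroup, any finite part of it lies in a submodule with a bounded number of generators (Theorem \ref{Module}). The proof uses a random linear code and a leading term argument over a valued field. Section 3 contains the applications to palindromes, primitive elements and powers.

Two problems are left open by the method.
\medskip

\noindent {\bf Problem 1.} Is the commutator width of a finitely generated solvable group of derived length five finite?
\medskip

\noindent {\bf Problem 2.} Can the bound in Theorem \ref{Main} be taken linear in $k$, as it can for the commutator width of finite solvable groups?

\section{The commutator width of a solvable group}

We write $[g,h]=ghg\inv h\inv$, and groups act on their normal subgroups by $g\cdot a=gag\inv$. Let $G$ be generated by $x_1,\ldots,x_k$. Call an element {\it special} if it is conjugate to $[x_j,g]^{\pm1}$ for some $j$ and some $g\in G$. A special element is a commutator, and it is a product of two conjugates of elements $x_j^{\pm1}$. For $g\in G'$ let $\|g\|$ be the least number of special elements with product $g$.

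\begin{Th}\label{Main}
There is a function $f$ such that, if $G$ is solvable of derived length at most four, then $\|g\|\le f(k)$ for all $g\in G'$. In particular, the commutator width of $G$ is at most $f(k)$.
\end{Th}

The proof takes up this section. At its last step we use Theorem \ref{Module}, which is proved independently in Section 2. We start with the standard observation behind \cite{Rh}.

\begin{Lem}\label{Abelian}
If $H$ is an abelian normal subgroup of $G$, then every element of $[H,G]$ has the form $[x_1,h_1]\cdots[x_k,h_k]$ with $h_j\in H$.
\end{Lem}

\begin{proof}
The elements $x_j-1$ generate the augmentation ideal of $\Z G$ as a right ideal. So, in additive notation, $[H,G]=\sum_j(x_j-1)H$.
\end{proof}

Let $F$ be the free group on $x_1,\ldots,x_k$. We may assume that $k\ge2$ and $G=F/F^{(4)}$. Put $K=G'$, $N=G''$, $C=G'''$, and consider the series
$$
K\ge[K,G]\ge N\ge[N,G]\ge C\ge[C,G]\ge1.
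$$
Special elements of a quotient lift to special elements. It is therefore enough to bound the length on each factor $H_1/H_2$ of this series, measured in $G/H_2$.

For the second, fourth and sixth factors Lemma \ref{Abelian} gives the bound $k$. An element of the first factor has the form $\prod_j[x_j,g_j]$, by bilinearity. For the third factor, note that $K$ is the normal closure of the elements $y_{ij}=[x_i,x_j]$. Modulo $[N,G]$ the commutator map on $K$ is bilinear and $G$-invariant. Hence an element of $N/[N,G]$ has the form $\prod_{i<j}[y_{ij},h_{ij}]$, and its length is at most $k(k-1)$.

Only the fifth factor remains. So from now on $G=F/[F''',F]$, the subgroup $C=N'$ is central, and we have to bound $\|c\|$ for $c\in C$. Put
$$
P=F/F'',\qquad M=F'/F'',\qquad A=N/C=F''/F''',\qquad \Lambda=\Z P.
$$
Then $A$ is a left $\Lambda$-module. We write $A$ and $C$ additively, and $\tilde a$ denotes any preimage in $N$ of $a\in A$. The map
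$$
\beta:A\times A\to C,\qquad \beta(a,a')=[\tilde a,\tilde a'],
$$
is bilinear, alternating and $P$-invariant. Thus $\beta(\lambda a,a')=\beta(a,\lambda^*a')$, where $*$ is the linear extension of $g\mapsto g\inv$ to $\Lambda$.

For $a=(a_1,\ldots,a_k)\in A^k$ put
$$
q(a)=[x_1,\tilde a_1]\cdots[x_k,\tilde a_k]\in N.
$$
This does not depend on the preimages, and $\|q(a)\|\le k$.

\begin{Lem}\label{Quadratic}
{\em (i)} There are $J_{ij}\in\Lambda$ such that for all $a,a'\in A^k$
$$
q(a+a')=q(a)\,q(a')\,b(a,a'),\qquad\text{where }\ b(a,a')=\sum_{i,j}\beta(a_i,J_{ij}a'_j).
$$

{\em (ii)} For every $g\in G$ there are $\lambda_1,\ldots,\lambda_k,\tau\in\Lambda$ such that for all $v\in A$
$$
[g,\tilde v]=q(\lambda_1v,\ldots,\lambda_kv)\,\beta(v,\tau v).
$$
\end{Lem}

\begin{proof}
(i) For $n,n'\in N$ we have $[x,nn']=(x\cdot n)(x\cdot n')n'^{-1}n\inv$. So $q(a+a')$ is a shuffle of the $2k$ factors $x_i\cdot\tilde a_i$, $\tilde a_i\inv$ of $q(a)$ with the corresponding factors of $q(a')$, and the order within each family is preserved. Separating the two families produces a fixed sum of terms $\pm\beta(ha_i,h'a'_j)$ with $h\in\{1,x_i\}$ and $h'\in\{1,x_j\}$.

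(ii) The case $g=x_j$ is clear. If $n=x_j\inv\cdot\tilde v$, then $[x_j\inv,\tilde v]=n\tilde v\inv$ and $[x_j,n\inv]=\tilde v\inv n$. These differ by $\pm\beta(v,x_j\inv v)$, which settles the case $g=x_j\inv$. The general case follows by induction on the length of $g$, using (i) and the identity $[gg',\tilde v]=[g,g'\cdot\tilde v]\,[g',\tilde v]$.
\end{proof}

The tuples $a$ with $q(a)\in C$ form a subgroup $\cZ$ of $A^k$, and
\begin{equation}\label{q-sum}
q(a+a')=q(a)+q(a')+b(a,a')\qquad(a,a'\in\cZ).
\end{equation}
Let $u\in A$, and apply Lemma \ref{Quadratic}(ii) to $g=\tilde u$. We obtain an additive map $z_u:A\to\cZ$ of the form $z_u(v)=(\lambda_1v,\ldots,\lambda_kv)$ and an element $\tau_u\in\Lambda$ such that
\begin{equation}\label{q-z}
q(z_u(v))=\beta(u,v)+\beta(v,\tau_uv)\qquad(v\in A).
\end{equation}

\begin{Lem}\label{Short}
Every element of $2C$ has length at most $2k$, and every value $\beta(u,v)$ has length at most $3k$.
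\end{Lem}

\begin{proof}
By \eqref{q-sum} the map $a\mapsto q(a)-q(-a)$ is additive on $\cZ$. By \eqref{q-z} it takes $z_u(v)$ to $2\beta(u,v)$. So its image contains $2C$, which proves the first statement.

Since $\beta(v,v)=0$, we may assume in \eqref{q-z} that $\tau_u$ has augmentation zero. Then $\tau_uv\in\sum_j(x_j-1)A$ has a preimage of the form $q(a)$. Hence $\beta(v,\tau_uv)=[\tilde v,q(a)]$ has length at most $2k$, and the second statement follows.
\end{proof}

Put $N_1=[N,K]$. By the three subgroups lemma,
$$
C=[[K,K],N]\le[N_1,K]\le[N_1,G].
$$
Lemma \ref{Abelian}, applied in $G/N_1'$, now shows that every element of $C$ is a product of $k$ special elements and an element of $N_1'$. It remains to treat the elements of $N_1'$.

For a finite set $V\subseteq M$ let $I_V$ be the ideal of the commutative ring $\Z M$ generated by the elements $y-1$, $y\in V$. It is essential in the next lemma that $V$ and $E$ do not depend on $w$.

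\begin{Lem}\label{Approx}
For every $c\in N_1'$ there are finite sets $V\subseteq M$ and $E\subseteq A$ with the following property. For every $w\ge0$ the element $c$ is congruent modulo $2C$ to the sum of $3^k$ values of $q$ on $\cZ$ and of finitely many elements $\beta(a,\mu e)$, where $a\in A$, $\mu\in I_V^w$ and $e\in E$.
\end{Lem}

\begin{proof}
We compute modulo $2C$, so that signs do not matter and $\beta$ is symmetric. There is a finite set $E$ of elements
$$
e_i=(y_i-1)u_i\qquad(y_i\in M,\ u_i\in A)
$$
such that $c$ is a sum of elements $\beta(e_i,e_j)$. Put $z_i(v)=z_{u_i}((y_i\inv-1)v)$. By \eqref{q-z} and the formula for $b$, there are $T_i,T_{ii'}\in\Lambda$ such that for all $v,v'\in A$
\begin{equation}\label{errors}
\begin{split}
q(z_i(v))&=\beta(e_i,v)+\beta\bigl((y_i\inv-1)v,\,T_iv\bigr),\\
b(z_i(v),z_{i'}(v'))&=\beta\bigl((y_i\inv-1)v,\,T_{ii'}v'\bigr).
\end{split}
\end{equation}

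The ring $\Lambda=\bigoplus_d\Lambda_d$ is graded by the group $P/M=\Z^k$, on which we use the maximum norm. Choose $r\ge1$ such that all $T_i$ and $T_{ii'}$ lie in $\sum_{|p|\le r}\Lambda_p$. Let $V$ consist of all conjugates $g\inv y_ig$, where the degree of $g\in P$ has norm at most $3r$. This set is finite because $M$ is abelian. By its definition,
\begin{equation}\label{deeper}
(y_i\inv-1)\Lambda_dI_V^w\subseteq\Lambda_dI_V^{w+1}\qquad(|d|\le3r).
\end{equation}
Divide the box $|d|\le3r$ into $3^k$ boxes $D_s$ of diameter at most $2r$. By a {\it term of weight $w$} we mean an element
$$
\beta(e_i,\lambda e_j)\qquad\text{with }\lambda\in\Lambda_dI_V^w,\quad |d|\le3r.
$$

We show by induction on $w$ that $c$ is the sum of $\sum_sq(a_s)$ and of terms of weight $w$, where each $a_s$ is a sum of tuples $z_{i'}(\lambda'e_{j'})$ with $\lambda'\in\Lambda_{d'}$ and $d'\in D_s$. For $w=0$ take all $a_s=0$.

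For the inductive step we remove the terms of weight $w$ one at a time. Given such a term $\beta(e_i,\lambda e_j)$, find $s$ with $d\in D_s$, and replace $a_s$ by $z_i(\lambda e_j)+a_s$. By \eqref{q-sum} and \eqref{errors}, this changes $q(a_s)$ by the given term and by a sum of elements
$$
\beta\bigl((y_i\inv-1)\lambda e_j,\ T\lambda'e_{j'}\bigr)
=\beta\bigl(e_{j'},\ \lambda'^*T^*(y_i\inv-1)\lambda e_j\bigr),
$$
where $T\in\Lambda_p$, $|p|\le r$, $\lambda'\in\Lambda_{d'}$ and $d'\in D_s$. (The error involving $T_i$ is the case $\lambda'=\lambda$, $j'=j$.) By \eqref{deeper},
$$
\lambda'^*T^*(y_i\inv-1)\lambda\in\Lambda_{d-d'-p}\,I_V^{w+1},
$$
and $|d-d'-p|\le2r+r$. So all the new elements are terms of weight $w+1$. This completes the induction. By the invariance of $\beta$, a term of weight $w$ is a sum of elements $\beta(a,\mu e_j)$ with $\mu\in I_V^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
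Let $c\in N_1'$, and let $V$ and $E$ be given by Lemma \ref{Approx}. By Theorem \ref{Module} there are $w\ge0$ and $v_1,\ldots,v_m\in A$, where $m=m(k)$, such that
$$
I_V^wE\subseteq\Lambda v_1+\cdots+\Lambda v_m+2A.
$$
Apply Lemma \ref{Approx} with this $w$. Since $\beta(a,\lambda v_l)=\beta(\lambda^*a,v_l)$, the elements $\beta(a,\mu e)$ can be collected, and we get
$$
c\equiv\sum_{s=1}^{3^k}q(a_s)+\sum_{l=1}^m\beta(v'_l,v_l)\pmod{2C}
$$
for some $v'_l\in A$. By Lemma \ref{Short}, $\|c\|\le3^kk+3km+2k$.
\end{proof}

\begin{Rem}
(i) Theorem \ref{Main} extends to groups with an abelian normal subgroup $H$ such that $(G/H)''$ is nilpotent of class $n\ge1$, with the bound $f(k)+nk$. Indeed, after factoring out $[H,G]$, the group $G''$ is nilpotent of class $n'\le n+1$. As long as $n'\ge3$, the subgroup $\gamma_{n'-1}(G'')$ is abelian, and factoring out $[\gamma_{n'-1}(G''),G]$ lowers the class. By Lemma \ref{Abelian}, each of these steps costs at most $k$.

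(ii) Lemma \ref{Approx} depends on covering a ball in $P/M$ by a bounded number of smaller balls. In derived length five, $P/M$ is a free metabelian group, which has exponential growth, and the argument breaks down at this point.
\end{Rem}

\section{The relation module of a free metabelian group}

We keep the notation $F$, $P$, $M$, $A$, with $k\ge2$, and put $\Ab=A/2A$ and $R=\Ft M$. In this section $I_V$ denotes the ideal of $R$ generated by the elements $y-1$, $y\in V$.

\begin{Th}\label{Module}
There is a number $m(k)$ with the following property. For all finite sets $V\subseteq M$ and $E\subseteq\Ab$ there are an $\Ft P$-submodule $U\subseteq\Ab$ with at most $m(k)$ generators and an integer $w$ such that $I_V^wE\subseteq U$.
\end{Th}

We shall choose $U$ so that $E$ vanishes modulo $U$ after localization at every prime ideal of $R$ that does not contain $I_V$. The main work concerns the primes at which some element of $M$ becomes transcendental.

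We first recall the Magnus embedding. Let $\Delta$ be the augmentation ideal of $\Ft F'$, and let $B=R\otimes_{\Ft F'}\Delta$. For $y\in F'$ put $\d y=1\otimes(y-1)$, and let $\bar y$ be the image of $y$ in $M$. The elements $\d y$ span the $R$-module $B$, and $\d(yy')=\d y+\bar y\,\d y'$. There is an $R$-linear map $\partial:B\to R$ with $\partial(\d y)=\bar y+1$. Its image is the augmentation ideal of $R$. Its kernel is $H_1(F',R)=H_1(F'',\Ft)$, and we identify this kernel with $\Ab$ by means of $\d$.

The group $F$ acts by conjugation on $R$, and semilinearly on $B$ by $g\,\d y=\d(gyg\inv)$. This action commutes with $\partial$ and extends the action on $\Ab$. For $y\in F'$ and $\xi\in B$ we have
\begin{equation}\label{inner}
y\xi=\bar y\,\xi+\partial(\xi)\,\d y,
\end{equation}
as one checks on the elements $\xi=\d y'$. If $Y$ is an $R$-submodule of $B$, then
$$
K(Y)=\{y\in F':\d y\in Y\}
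$$
is a subgroup of $F'$, and it preserves $Y$ by \eqref{inner}.

Let $X$ be the set of all $\d[s,s']$ with $s,s'\in\{x_1^{\pm1},\ldots,x_k^{\pm1}\}$. For $0\le j\le k$ put
$$
W_j=W_j(L)=\{x_1^{a_1}\cdots x_j^{a_j}:|a_i|\le L\}.
$$
This set of words contains the initial segments of its elements. The identity $[gs,t]=g[s,t]g\inv\,[g,t]$ shows that
\begin{equation}\label{faces}
\text{$[s_1\cdots s_n,t]$ is a product of the elements $(s_1\cdots s_{i-1})\cdot[s_i,t]$,}
\end{equation}
where the dot denotes conjugation.

The union of the sets $W_k(L)$ is a Schreier transversal for $F'$. The corresponding generators of $F'$ are the elements $g_1\cdot[g_2,x_i]$, where $g_1=x_1^{a_1}\cdots x_i^{a_i}$ and $g_2=x_{i+1}^{a_{i+1}}\cdots x_k^{a_k}$. It follows from \eqref{faces} that {\it every finite subset of $B$ lies in the $R$-span of $W_k(L)X$ for all large $L$}.

The first lemma is an argument of Gilbert--Varshamov type from coding theory.

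\begin{Lem}\label{Code}
Let $0<\delta\le1$ and $m=\lceil12/\delta\rceil$. For every $L\ge1$ there are $\mu_1,\ldots,\mu_m\in\Ft[t,t\inv]$ with the following property. If $S$ is a set of at least $\delta(2L+1)$ integers in $[-L,L]$, then the $\Ft$-span of the elements $t^p\mu_l$, $p\in S$, $1\le l\le m$, contains $t^b$ for all $|b|\le L$.
\end{Lem}

\begin{proof}
Put $n=2L+1$. Choose the $\mu_l=\sum_{|i|\le2L}\mu_{li}t^i$ independently and uniformly at random. For $\varphi:\Z\to\Ft$, let the {\it window} at $p$ be the vector $\varphi_p=(\varphi(p+i))_{|i|\le2L}$. Call a window {\it silent} if it is orthogonal to all $\mu_l$. By duality it is enough to arrange that, whenever $\varphi$ is not identically zero on $[-L,L]$, fewer than $\delta n$ of the positions $p\in[-L,L]$ have silent windows.

Call $\varphi_p,\ldots,\varphi_{p+\rho-1}$ a {\it block of size $\rho$}, where $1\le\rho\le n$, if these windows are linearly independent, and either $\rho=n$ or $\varphi_{p+\rho}$ lies in their span. If $\rho<n$, the block is determined by a linear recurrence of order $\rho$ and by $\rho$ initial values. So there are at most $4^\rho$ such blocks, over all $\varphi$ and $p$. There are at most $2^{4L+n}\le8^n$ blocks of size $n$.

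For a fixed block, the $m\rho$ scalar products of its windows with the $\mu_l$ are independent and uniform. So the probability that at least $\delta\rho/2$ of its windows are silent is at most $2^\rho2^{-m\delta\rho/2}\le32^{-\rho}$. As $\sum_{\rho\ge1}8^\rho32^{-\rho}<1$, we can fix the $\mu_l$ so that every block of every size $\rho$ has fewer than $\delta\rho/2$ silent windows.

If $\varphi$ is not identically zero on $[-L,L]$, then $\varphi_p\ne0$ for all $|p|\le L$, so a block starts at each such $p$. Hence $[-L,L]$ is covered by consecutive blocks of total size less than $2n$. These have fewer than $\delta n$ silent windows in all.
\end{proof}

\begin{Lem}\label{Decode}
Let $0<\delta\le1$ and $0\le j\le k$. For every $L\ge1$ there is a set $X^\sharp\subseteq B$, of size bounded in terms of $k$ and $\delta$, with the following property. If an $R$-submodule $Y\subseteq B$ contains $gX^\sharp$ for at least $\delta|W_j|$ elements $g\in W_j$, then $Y$ contains $W_jX$.
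\end{Lem}

\begin{proof}
We use induction on $j$, taking $X^\sharp=X$ for $j=0$. Let $j\ge1$ and $t=x_j$. Let $X^\flat$ be the set given for $j-1$ and $\delta/2$, and let the $\mu_l$ be given by Lemma \ref{Code} for $\delta/2$. Put
$$
X^\sharp=\{\mu_l(t)\xi:\xi\in X^\flat,\ 1\le l\le m\}.
$$

Let $S$ be the set of $g\in W_{j-1}$ such that $gt^pX^\sharp\subseteq Y$ for at least $(\delta/2)(2L+1)$ integers $p\in[-L,L]$. Then $|S|\ge(\delta/2)|W_{j-1}|$, and by Lemma \ref{Code}
\begin{equation}\label{lines}
gt^bX^\flat\subseteq Y\qquad(g\in S,\ |b|\le L).
\end{equation}

We prove the following two statements for $|b|\le L$, by induction on $|b|$:
\begin{itemize}
\item[(a)] $gt^b\in K(Y)\,t^bg$ for all $g\in W_{j-1}$;
\item[(b)] $t^bW_{j-1}X\subseteq Y$.
\end{itemize}
Statement (a) is trivial for $b=0$. If (a) holds for some $b$, then by \eqref{lines} the submodule $t^{-b}Y$ contains $gX^\flat$ for all $g\in S$, and (b) follows from the choice of $X^\flat$. If (b) holds for some $b$, then by \eqref{faces} the group $K(Y)$ contains $t^b[g,t^{\pm1}]t^{-b}$ for all $g\in W_{j-1}$. Since
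$$
t^bg\,t^{\pm1}=\bigl(t^b[g,t^{\pm1}]t^{-b}\bigr)\,t^{b\pm1}g,
$$
statements (a) and (b) for $b$ imply (a) for $b\pm1$. This completes the induction. Together, (a) and (b) give $gt^bX\subseteq Y$ for all $g\in W_{j-1}$ and $|b|\le L$.
\end{proof}

We now turn to localizations. For $\xi,\eta\in B$ put
$$
\{\xi,\eta\}=\partial(\xi)\eta+\partial(\eta)\xi\in\Ab.
$$
Let $U$ be an $\Ft P$-submodule of $\Ab$, and let $\p$ be a prime ideal of $R$. Call $\xi\in B$ {\it active} if $\partial\xi\notin\p$. Call it {\it transcendental} if the residue of $\partial\xi$ modulo $\p$ is transcendental over $\Ft$. For an active $\xi$ define the $R$-submodule
$$
Z(\xi)=\{\eta\in B:\eta=\partial(\eta)\cdot\xi/\partial\xi\ \text{ in }(B/U)_\p\}.
$$
The following properties are immediate, and we use them without comment.
\begin{itemize}
\item If $\{\xi,\eta\}\in U$, then $\eta\in Z(\xi)$.
\item If $\eta\in Z(\xi)$ is active, then $Z(\eta)=Z(\xi)$.
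\item The elements of $Z(\xi)\cap\Ab$ vanish in $(B/U)_\p$.
\item An element $g\in F$ maps $Z(\xi)$, formed at $g\inv\p$, onto $Z(g\xi)$, formed at $\p$.
\end{itemize}

The next lemma is the heart of the proof.

\begin{Lem}\label{Line}
There is an absolute constant $m_0$ with the following property. Let $\xi\in B$ and $t\in F$, and let $L=4\ell$ with $\ell\ge1$ an integer. Then there are sets $H\subseteq B$ and $\Omega\subseteq\Ab$, each of size at most $m_0$, such that if $U\supseteq\Omega$ and $\xi$ is transcendental at $\p$, then for at least $(2L+1)/12$ integers $p\in[-L,L]$ the submodule $Z(\xi)$ contains a transcendental element of $t^pH$.
\end{Lem}

\begin{proof}
Put $\eps_j=\partial(t^j\xi)$, $h=200$, $c=h(2L+1)$ and $D=c+1$. Let $H$ consist of the elements
$$
\eta_i=\sum_{|j|\le L}\eps_j^{\,h(j+L)+i-1}\,t^j\xi\qquad(1\le i\le h).
$$
Let the $\mu_l$ be given by Lemma \ref{Code} for $\delta=1/12$. Let $\Omega$ consist of the elements
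\begin{equation}\label{relators}
\{\eta,t'\eta\},\qquad
\sum_{d=1}^{\ell}(\partial\eta)^{D^\ell-D^d}\{\eta,t'^d\eta\},\qquad
\{\eta,\mu_l(t)\xi\},
\end{equation}
where $\eta\in H$ and $t'\in\{t,t\inv\}$.

Suppose that $U\supseteq\Omega$ and that $\xi$ is transcendental at $\p$. Choose a non-archimedean absolute value on the residue field of $\p$ with $|\eps_0|>1$, by extending one from $\Ft(\eps_0)$. We apply it to elements of $R_\p$ through their residues. Note that an element of absolute value greater than $1$ is transcendental over $\Ft$. Put
$$
n_j=\log\max(1,|\eps_j|),\qquad \nu_p=\max_{|j-p|\le L}n_j.
$$
Then $\nu_p>0$ for $|p|\le L$.

\smallskip
1) {\it Most of the elements $t^p\eta_i$ are transcendental.} For $|p|\le L$ and $1\le i\le h$ put $z=hp-i$. The number $z$ determines $(p,i)$, and $p$ is a non-decreasing function of $z$. We have
$$
\partial(t^p\eta_i)=\sum_{|j-p|\le L}\eps_j^{\,h(j+L)-z},
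$$
and all the exponents lie in $[1,c]$. Call $(p,i)$ {\it tied} if the maximum of $n_j(h(j+L)-z)$ over $|j-p|\le L$ is attained more than once.

Let $z<z'$, and let the respective maxima be attained at $j$ and $j'$. We claim that $j\le j'$. Otherwise both indices belong to both ranges. Put $a=h(j+L)$ and $a'=h(j'+L)$, so that $a>a'$. Then
$$
n_j(a-z)\ge n_{j'}(a'-z),\qquad n_{j'}(a'-z')\ge n_j(a-z'),
$$
and all the factors are positive. Multiplying these inequalities gives $(a-a')(z-z')\ge0$, a contradiction.

As all the indices lie in $[-2L,2L]$, it follows that at most $4L$ pairs are tied. Fix $i$ for which at most $4L/h=0.08\ell$ pairs $(p,i)$ are tied. For every $|p|\le L$ we have $\log|\partial(t^p\eta_i)|\le c\nu_p$. If $(p,i)$ is not tied, one summand dominates, and $\log|\partial(t^p\eta_i)|\ge\nu_p$.

The number $\nu_p$ is the larger of $\max_{p-L\le j\le0}n_j$, which is non-increasing in $p$, and $\max_{0\le j\le p+L}n_j$, which is non-decreasing. Comparing the two at $p=0$, we see that $\nu_p$ is non-increasing on $[-L,0]$ or non-decreasing on $[0,L]$. For $0\le s\le L$ put $b_s=t^{s-L}\eta_i$ in the first case, and $b_s=t^{L-s}\eta_i$ in the second. Put $f_s=\partial b_s$. Call $s$ {\it bad} if the corresponding pair is tied, and {\it good} otherwise. In either case
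\begin{equation}\label{sizes}
|f_p|>1\quad\text{and}\quad|f_s|\le|f_p|^c\qquad\text{if $p$ is good and }p\le s\le L.
\end{equation}

\smallskip
2) {\it A system of linear equations.} We work in $(B/U)_\p$. For good $p$ put $\omega_p=b_p/f_p$. If some good integer is smaller than $s$, let $s^-$ be the largest one, and put
$$
\varphi_s=b_s+f_s\omega_{s^-}.
$$
For good $s$ this equals $f_s(\omega_s+\omega_{s^-})$. Call $s\in[1,L]$ {\it critical} if $s$ or $s-1$ is bad. There are at most $0.16\ell$ critical integers. If $s$ is not critical, then $\varphi_s=0$, by a translate of the first element of \eqref{relators}.

Let $p\le L-\ell$ be good. A translate of the second element of \eqref{relators}, divided by $f_p^{D^\ell+1}$, gives
$$
\sum_{e=p+1}^{p+\ell}f_p^{-D^{e-p}}(b_e+f_e\omega_p)=0.
$$
Here
$$
b_e+f_e\omega_p=\varphi_e+f_e\sum_{p<s<e,\ s\text{ good}}\varphi_s/f_s.
$$
We obtain an equation
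\begin{equation}\label{system}
\sum_{s=p+1}^{p+\ell}c_{ps}\varphi_s=0,\qquad c_{ps}\in R_\p,\quad|c_{ps}|=|f_p|^{-D^{s-p}}.
\end{equation}
Indeed, $c_{ps}$ is the sum of $f_p^{-D^{s-p}}$ and, if $s$ is good, of the elements $f_p^{-D^{e-p}}f_e/f_s$ with $e>s$. The latter are strictly smaller by \eqref{sizes}, since $D^{e-p}-D^{s-p}>c$. We put $c_{ps}=0$ unless $p<s\le p+\ell$.

\smallskip
3) {\it A square subsystem.} Let $T$ consist of the bad integers and of the integers $s-1$ and $s-\ell$ with $s$ critical. Then $|T|\le0.4\ell$. Call an interval of integers {\it crowded} if more than half of its points lie in $T$. The left endpoints of crowded intervals can be covered by disjoint crowded intervals, chosen greedily from the left. So there are at most $2|T|<\ell$ such endpoints, and the same holds for right endpoints. Choose $\alpha\in[0,\ell-1]$ which is not the left endpoint of a crowded interval, and $\gamma\in[2\ell+1,3\ell]$ which is not the right endpoint of one. In particular, $\alpha$ is good.

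Let $s_1<\cdots<s_n$ be the critical integers in $(\alpha,\gamma+\ell]$. We claim that one can assign to the $s_a$ distinct good integers in the respective intervals $[s_a-\ell,s_a-1]\cap[\alpha,\gamma]$. By Hall's marriage theorem it is enough to check that, for $a\le a'$, the interval
$$
J=[s_a-\ell,s_{a'}-1]\cap[\alpha,\gamma]
$$
contains at least $a'-a+1$ good integers. If $J$ has at least $\ell$ points, it contains at least $0.92\ell\ge n$ good ones. Otherwise $J=[\alpha,s_{a'}-1]$ or $J=[s_a-\ell,\gamma]$. Then $J$ contains $a'-a+1$ points of $T$, namely $s_a-1,\ldots,s_{a'}-1$ in the first case and $s_a-\ell,\ldots,s_{a'}-\ell$ in the second. As $J$ is not crowded, it contains at least as many points outside $T$, and these are good. This proves the claim.

Let $p_1<\cdots<p_n$ be the chosen good integers. The equations \eqref{system} for these values of $p$ involve no non-zero unknowns other than $\varphi_{s_1},\ldots,\varphi_{s_n}$. By the claim, some term in the expansion of $\det(c_{p_as_{a'}})$ has non-zero absolute value.

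For $p<s\le p+\ell$ we have $\log|c_{ps}|=-\theta_pD^s$, where $\theta_p=D^{-p}\log|f_p|$. By \eqref{sizes} and $D>c$, the numbers $\theta_p$ strictly decrease on the good integers. Suppose that a non-zero term contains the factors $c_{ps'}$ and $c_{p's}$ with $p<p'$ and $s<s'$. Then $p<p'<s<s'\le p+\ell$. Replacing these factors by $c_{ps}$ and $c_{p's'}$ increases the logarithm of the absolute value of the term by
$$
(\theta_p-\theta_{p'})(D^{s'}-D^s)>0.
$$
So the diagonal term is strictly larger than all the others, and the determinant is a unit of $R_\p$. Therefore $\varphi_s=0$ for all $s\in(\alpha,\gamma+\ell]$.

\smallskip
4) {\it Conclusion.} We have shown that $Z(b_s)=Z(b_\alpha)$ for all good $s\in[\alpha,\gamma+\ell]$. There are at least $\ell\ge(2L+1)/12$ such $s$. Each of these $b_s$ is a transcendental element $t^p\eta_i$ with $|p|\le L$. For the corresponding $p$, the third element of \eqref{relators} gives $t^p\mu_l(t)\xi\in Z(b_\alpha)$ for all $l$. By Lemma \ref{Code}, $\xi\in Z(b_\alpha)$. Hence $Z(\xi)=Z(b_\alpha)$, and the lemma follows.
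\end{proof}

\begin{Lem}\label{Finite}
For all finite sets $V_1\subseteq M$ and $E\subseteq\Ab$ there are a submodule $U\subseteq\Ab$, with a number of generators bounded in terms of $k$, and a power $Q\ge2$ of $2$, with the following property. If the residue modulo $\p$ of some element of $V_1$ does not lie in $\mathbf F_Q$, then $E$ vanishes in $(B/U)_\p$.
\end{Lem}

\begin{proof}
There is a finite set $G_0\subseteq F$ such that every element of $V_1$ is a product of images of elements $g[s,s']g\inv$, with $g\in G_0$ and $s,s'\in\{x_i^{\pm1}\}$. Choose $L=4\ell$ so large that $g\inv E$ lies in the $R$-span of $W_kX$ for all $g\in G_0$.

Put $H_0=X$. For $1\le j\le k$ let $H_j$ be the union of the sets $H$ given by Lemma \ref{Line} for $\xi\in H_{j-1}$ and $t=x_j$. Let $X^\sharp$ be given by Lemma \ref{Decode} for $j=k$ and $\delta=12^{-k}$. Let $U$ be generated by all the sets $\Omega$ arising in this construction and by the elements $\{\eta,\zeta\}$ with $\eta\in H_k$, $\zeta\in X^\sharp$. The number of generators is bounded in terms of $k$.

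Suppose that $\xi\in X$ is transcendental at a prime $\p$. We claim that, for at least $12^{-j}|W_j|$ elements $g\in W_j$, the submodule $Z(\xi)$ contains a transcendental element $g\eta$ with $\eta\in H_j$. This is clear for $j=0$. To pass from $j$ to $j+1$, apply Lemma \ref{Line} to $\eta$ and $x_{j+1}$ at the prime $g\inv\p$, translate by $g$, and use $Z(g\eta)=Z(\xi)$.

For $j=k$ and for each of these $g$ we have $gX^\sharp\subseteq Z(g\eta)=Z(\xi)$. By Lemma \ref{Decode}, $W_kX\subseteq Z(\xi)$. Hence $g\inv E$ vanishes in $(B/U)_\p$ for all $g\in G_0$.

Now let $y\in V_1$ have transcendental residue modulo some prime $\p$. Then, for some $g\in G_0$, some $\xi\in X$ is transcendental at $g\inv\p$. So $g\inv E$ vanishes at $g\inv\p$, that is, $E$ vanishes in $(B/U)_\p$.

Let $\mathfrak a=\{r\in R:rE\subseteq U\}$. As $E$ is finite, it vanishes in $(B/U)_\p$ exactly when $\mathfrak a\not\subseteq\p$. We have shown that every $y\in V_1$ is algebraic modulo every prime containing $\mathfrak a$. So $\mathfrak a$ contains $\pi(y)$ for some non-zero polynomial $\pi$ over $\Ft$; otherwise some prime containing $\mathfrak a$ would avoid the multiplicative set of all such values. Choose $Q$ so that $\mathbf F_Q$ contains the roots of these finitely many polynomials.
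\end{proof}

\begin{proof}[Proof of Theorem \ref{Module}]
Choose $L$ such that $E$ lies in the $R$-span of $W_kX$, where $W_k=W_k(L)$. Define finite subsets of $M$ by
$$
V_0=\bigcup_{g\in W_k}g\inv Vg,\qquad V_1=\bigcup_{g\in W_k}gV_0g\inv.
$$
Let $U_1$ and $Q$ be given by Lemma \ref{Finite} for $V_1$ and $E$. The element
$$
\psi=1+\prod_{y\in V_0}\bigl(1+(y+1)^{Q-1}\bigr)
$$
of $R$ has augmentation zero, so $\psi=\partial\eta$ for some $\eta\in B$. Let $U$ be generated by $U_1$, by the elements $\{\eta,x_i\eta\}$ with $1\le i\le k$, and by the elements $\{\eta,\xi\}$ with $\xi\in X$. The number of generators is bounded in terms of $k$.

Let $\p$ be a prime that does not contain $I_V$. We show that $E$ vanishes in $(B/U)_\p$. By the choice of $U_1$ we may assume that the residues of all elements of $V_1$ lie in $\mathbf F_Q$. For each $g\in W_k$ the set $gV_0g\inv\subseteq V_1$ contains $V$, and so contains an element whose residue is not $1$. Hence $\partial(g\eta)\equiv1\pmod\p$, and $g\eta$ is active.

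The translates of the elements $\{\eta,x_i\eta\}$ now show, by induction on the length of $g$, that $Z(g\eta)=Z(\eta)$ for all $g\in W_k$. The translates of the elements $\{\eta,\xi\}$ then give $W_kX\subseteq Z(\eta)$. So $E\subseteq Z(\eta)\cap\Ab$, and $E$ vanishes in $(B/U)_\p$.

Thus every prime containing the ideal $\{r\in R:rE\subseteq U\}$ contains $I_V$. As $I_V$ is finitely generated, some power of $I_V$ lies in that ideal.
\end{proof}

\section{The palindromic and primitive widths}

Let $G$ be a solvable group of derived length at most four generated by $x_1,\ldots,x_k$. By Theorem \ref{Main}, every element of $G$ can be written as
\begin{equation}\label{form}
x_1^{n_1}\cdots x_k^{n_k}\,c_1\cdots c_r,\qquad r\le2f(k),
\end{equation}
where each $c_i$ is a conjugate of some $x_j^{\pm1}$. Our first application answers the question of Bardakov and Gongopadhyay in derived length four.

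\begin{Cor}
The palindromic width of $G$ with respect to $x_1,\ldots,x_k$ is at most $k+4f(k)$.
\end{Cor}

\begin{proof}
The powers of the generators are palindromes. If $\bar u$ denotes the reverse of a word $u$, then $ux_j^{\pm1}u\inv=(ux_j^{\pm1}\bar u)(u\bar u)\inv$ is a product of two palindromes. Now apply \eqref{form}.
\end{proof}

\begin{Cor}\label{Primitive}
If $G$ is relatively free with basis $x_1,\ldots,x_k$, $k\ge2$, then every element of $G$ is a product of at most $2k+2f(k)$ images of primitive elements of the free group $F$. In particular, the primitive width of $G$ is finite.
\end{Cor}

\begin{proof}
The conjugates of $x_j^{\pm1}$ are primitive in $F$, and for $j\ne i$ the element $x_i^n=(x_i^nx_j)x_j\inv$ is a product of two primitive elements of $F$. Automorphisms of $F$ induce automorphisms of $G$, so these elements remain primitive in $G$. Now apply \eqref{form}.
\end{proof}

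\begin{Rem}
It is reported in \cite{BST} that Lapshina bounded the primitive width of free solvable groups of every derived length. We have not seen that work and do not use it. The point of Corollary \ref{Primitive} is that the primitive elements coming from $F$ already suffice, and that all but $2k$ of the factors are conjugates of the elements $x_j^{\pm1}$.
\end{Rem}

\begin{Cor}
Let $v$ be a group word in which some variable has non-zero exponent sum, for instance $v=x^n$ with $n\ge1$. Then the verbal subgroup $v(G)$ has finite width relative to the values of $v$ and their inverses.
\end{Cor}

\begin{proof}
Let $n\ne0$ be the exponent sum in question. Every $n$th power is a value of $v$. So $G/v(G)$ is a finitely generated solvable group of finite exponent, and hence is finite. Therefore $v(G)$ is generated by finitely many values $h_1,\ldots,h_s$ of $v$. Apply \eqref{form} to the group $v(G)$ with these generators. The conjugates of the $h_i$ are values of $v$, and each power of $h_i$ is a product of an $n$th power and fewer than $|n|$ factors $h_i$.
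\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} V. G. Bardakov, K. Gongopadhyay, {\it Palindromic width of finitely generated solvable groups}, arXiv:1402.6115.

\bibitem{BGSVW} V. G. Bardakov, K. Gongopadhyay, M. Singh, A. Vesnin, J. Wu, {\it Some problems on knots, braids, and automorphism groups}, arXiv:1501.05424.

\bibitem{BST} V. Bardakov, V. Shpilrain, V. Tolstykh, {\it On the palindromic and primitive widths of a free group}, J. Algebra {\bf 285} (2005), 574--585.

\bibitem{Kour} E. I. Khukhro, V. D. Mazurov (eds.), {\it Unsolved problems in group theory. The Kourovka Notebook}, Sobolev Institute of Mathematics, Novosibirsk.

\bibitem{Rh} A. H. Rhemtulla, {\it Commutators of certain finitely generated soluble groups}, Canad. J. Math. {\bf 21} (1969), 1160--1164.

\bibitem{RS} T. R. Riley, A. W. Sale, {\it Palindromic width of wreath products, metabelian groups, and max-n solvable groups}, arXiv:1307.4861.

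\bibitem{Ro} V. A. Roman'kov, {\it The width of verbal subgroups of solvable groups}, Algebra i Logika {\bf 21} (1982), 60--72.

\bibitem{Se} D. Segal, {\it Closed subgroups of profinite groups}, Proc. London Math. Soc. (3) {\bf 81} (2000), 29--54.

\end{thebibliography}

\end{document}
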